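\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{On the Tur\'an number of tight linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang conjectured that a $k$-uniform hypergraph on $n\ge kt+k-1$ vertices with more than $\max\{{kt+k-1\choose k},{n\choose k}-{n-t\choose k}\}$ edges contains vertex-disjoint tight paths with more than $kt$ edges in total. This would imply the Erd\H{o}s Matching Conjecture. Ning and Wang proved the case $k=2$. For every $k\ge 3$ and all large $n$, we decide the conjecture for all but a bounded number of values of $t$. There is an explicit constant $\beta_k$ such that the conjecture is true for $t\le \beta_kn-O(1)$, and false for $t\ge \beta_kn+O(1)$ as soon as $n\ge kt+k+1$. In the second range we show that the true value exceeds the conjectured one by $\Theta((n-kt-k+1)n^{k-2})$.
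\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, called edges. We write $e(H)$ for the number of edges and $\nu(H)$ for the largest number of pairwise disjoint edges. A \emph{tight path} has distinct vertices $v_1,\ldots,v_m$ with $m\ge k$, and its edges are the $m-k+1$ sets of $k$ consecutive vertices. A \emph{tight cycle} is defined in the same way from a cyclic ordering. A \emph{tight linear forest} is a vertex-disjoint union of tight paths. Let $\ell(H)$ be the largest number of edges of a tight linear forest in $H$, and put
\[
f_k(n,q)=\max\{e(H): H \mbox{ is a $k$-graph on $n$ vertices with } \ell(H)\le q\}.
\]

Let $M(n,t)={n\choose k}-{n-t\choose k}$, the number of $k$-sets that meet a fixed $t$-set. Erd\H{o}s \cite{Er} conjectured in 1965 that a $k$-graph on $n\ge kt+k-1$ vertices with $\nu(H)\le t$ has at most $\max\{{kt+k-1\choose k},M(n,t)\}$ edges. See \cite{CLZ,Fr13,Fr17,LM} for some of the progress on this conjecture. Recently Chi, Sun, and Wang \cite{CSW} proved it for fixed $k$ and large $t$, together with a stability version. See Ling \cite{Ling} for further developments.

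A tight path with $m$ edges contains $\lceil m/k\rceil$ disjoint edges, so $\nu(H)\le t$ implies $\ell(H)\le kt$. Wang proposed that the weaker hypothesis already gives the bound of Erd\H{o}s; see \cite[Conjecture 4.1]{NW} and \cite[Conjecture 1.3]{WY}.

\begin{conjecture}[Wang]\label{conj}
For $t\ge1$ and $n\ge kt+k-1$,
\[
f_k(n,kt)=\max\left\{{kt+k-1\choose k},\ M(n,t)\right\}.
\]
\end{conjecture}

Ning and Wang \cite{NW} proved Conjecture \ref{conj} for $k=2$. Wang and Yang \cite{WY} used the weak regularity lemma to pass from forests to matchings. They proved the conjecture up to an error $o(n^k)$ when $kt/n$ is a constant, which must be less than $1/2$ if $k\ge4$. Their method, combined with \cite{CSW}, gives an error $o(n^k)$ in all cases. In this paper we determine when the exact formula holds, and by how much it fails otherwise.

We need two more definitions. Let $\beta=\beta_k$ be the unique root in $(0,1/k)$ of $1-(1-x)^k=(kx)^k$. The two terms in Conjecture \ref{conj} are balanced at $t=\beta n+O(1)$. For disjoint sets $K,O$ of sizes $N,m$, let $h_k(N,m)$ be the largest number of edges of a $k$-graph on $K\cup O$ in which every edge has at least two vertices in $O$ and every tight path has at most $k-1$ vertices in $O$.

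\begin{theorem}\label{main}
For every $k\ge3$ there are constants $C_1,C_2$ such that the following holds for sufficiently large $n$. Let $0\le q\le n-k+1$, $t=\lfloor q/k\rfloor$ and $N=q+k-1$.
\begin{itemize}
\item[$(i)$] If $q\le k\beta n-C_1$, then $f_k(n,q)=M(n,t)+f_k(n-t,q-kt)$, and every extremal $k$-graph contains all $k$-sets that meet some $t$-set.
\item[$(ii)$] If $q>k\beta n-C_1$, then
\[
\left\lfloor\frac{n-N}{2}\right\rfloor{N\choose k-2}\ \le\ f_k(n,q)-{N\choose k}\ \le\ C_2(n-N)n^{k-2}.
\]
\item[$(iii)$] If $n-N\le n/C_2$, then $f_k(n,q)={N\choose k}+h_k(N,n-N)$.
\end{itemize}
\end{theorem}

Part $(iii)$ resembles the theorem of Glebov, Person, and Weps \cite{GPW}, which expresses the Tur\'an number of a tight Hamilton cycle through that of a short path. When $n-N\le k-1$, the condition on paths in the definition of $h_k$ is void, and $(iii)$ reads $f_k(n,q)={n\choose k}-(n-N){N\choose k-1}$. Since $f_k(n-t,0)=0$, we obtain the following answer to Wang's question.

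\begin{corollary}\label{cor}
For every $k\ge 3$ there is a constant $C$ such that, for sufficiently large $n$, Conjecture \ref{conj} is true if $t\le\beta n-C$ or $n\le kt+k$, and false if $t\ge\beta n+C$ and $n\ge kt+k+1$.
\end{corollary}

There are also small counterexamples. Take the complete $3$-graph on $11$ vertices, add two vertices $u,v$, and add all triples containing both $u$ and $v$. This $3$-graph has $176$ edges and $\ell(H)=9$, whereas Conjecture \ref{conj} predicts $f_3(13,9)=166$.

Two things remain undecided: the at most $2C$ values of $t$ nearest to $\beta n$, and the constant factor in $(ii)$ when $n-N$ is linear in $n$.

In Section 2 we give the constructions and reduce the problem to one about matchings. The stability theorem of \cite{CSW} then shows that an extremal $k$-graph nearly contains a \emph{cover} (all $k$-sets meeting a $t$-set) or a \emph{clique} (all $k$-subsets of an $N$-set). Section 3 treats the cover. Section 4 treats the clique, by comparing the edges outside the clique with the amount by which short paths can enlarge a forest. In Section 5 we finish the proof and give an application to tight Hamilton cycles.

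\section{Notation and reduction}

Fix $k\ge3$. The \emph{link} $N_H(v)$ of a vertex $v$ is the $(k-1)$-graph $\{e\setminus\{v\}:v\in e\in E(H)\}$, and $d_H(v)$ is its number of edges. For $X\subseteq V(H)$, let $H[X]$ and $H-X$ be the subgraphs induced on $X$ and on $V(H)\setminus X$. A $k$-set is \emph{missing} if it is not an edge of $H$. For a $j$-graph $G$, let $\partial G$ be the family of $(j-1)$-sets contained in an edge of $G$. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$ and $k$.

\medskip

\textbf{Observation 1:} Let $v_1,\ldots,v_p$ be distinct vertices. Let $P$ be a tight path on $(k-1)(p+1)$ vertices in the $(k-1)$-graph $N_H(v_1)\cap\cdots\cap N_H(v_p)$. Inserting $v_i$ after the $i(k-1)$th vertex of $P$, for each $i$, gives a tight path in $H$ with $kp$ edges.

\medskip

\textbf{Observation 2:} A vertex lies in at most $k$ edges of a tight linear forest, so $\ell(H)\le k|T|+\ell(H-T)$ for every $T\subseteq V(H)$. Hence, with $t=\lfloor q/k\rfloor$,
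\[
f_k(n,q)\ge M(n,t)+f_k(n-t,q-kt).
\]

The following greedy bound is standard; see \cite{GKL} for related results.

\begin{lemma}\label{path}
Let $j\ge2$ and $L\ge 1$. Every $j$-graph $G$ with $e(G)>L|\partial G|$ contains a tight path with $L$ edges.
\end{lemma}

\pf As long as some $(j-1)$-set lies in at least one and at most $L$ edges, delete those edges. At most $L|\partial G|$ edges are deleted, so some edge remains. In what remains, the last $j-1$ vertices of a tight path with $i<L$ edges lie in more than $L$ edges, and the path has only $i$ other vertices. Thus the path can be extended. \qed

\medskip

We will often use that a tight path on $k^2$ vertices contains $k$ disjoint edges. If all its edges meet a set $O$, it therefore has at least $k$ vertices in $O$.

\begin{lemma}\label{constr}
For all $N\ge k$ and $m\ge0$,
\[
\lfloor m/2\rfloor{N\choose k-2}\le h_k(N,m)\le k^2m(N+m)^{k-2}.
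\]
If $N=q+k-1\le n$ and $k(n-N)\le 2q$, then $f_k(n,q)\ge{N\choose k}+h_k(N,n-N)$.
\end{lemma}

\pf Choose $\lfloor m/2\rfloor$ disjoint pairs in $O$, and take all unions of one of these pairs with a $(k-2)$-subset of $K$. Consecutive edges of a tight path differ in one vertex, so all edges of such a path contain the same pair. This gives the lower bound on $h_k$. Conversely, a $k$-graph $G$ as in the definition of $h_k$ has no tight path on $k^2$ vertices, and every member of $\partial G$ meets $O$. The upper bound follows from Lemma \ref{path}.

Now let $G$ attain $h_k(N,n-N)$, and obtain $H$ by adding all $k$-subsets of $K$. No edge of $H$ has exactly one vertex in $O$, so every tight path of $H$ lies in $H[K]$ or in $G$. A path $P$ in $H[K]$ has $|V(P)\cap K|-k+1$ edges, and a path $P$ in $G$ has at most $|V(P)\cap K|$ edges. So a tight linear forest with a path in $H[K]$ has at most $N-k+1=q$ edges. Any other forest has at least two vertices of $O$ in each edge, and so has at most $k|O|/2\le q$ edges. \qed

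\medskip

Let $\varphi(x)=1-(1-x)^k-(kx)^k$. With $x=q/(kn)$, $t=\lfloor q/k\rfloor$ and $N=q+k-1\le n$, we have
\begin{equation}\label{diff}
M(n,t)-{N\choose k}=\varphi(x)\frac{n^k}{k!}+O(n^{k-1}).
\end{equation}
Write $\varphi(x)=x^k(\psi(1/x)-k^k)$, where $\psi(y)=y^k-(y-1)^k$. Then $\psi'(y)\ge k$ for $y\ge1$. Also $\psi(k)<k^k<\psi(k+1/2)$, by the binomial theorem. Hence $\beta$ is well defined,
\begin{equation}\label{beta}
\frac1{k+1/2}<\beta<\frac1k,
\end{equation}
and $\varphi(x)$ has the sign of $\beta-x$ on $(0,1/k]$. Moreover, $|\varphi(x)|=\Theta(|\beta-x|)$ on $[\beta/2,1/k]$.

The next lemma is the reduction to matchings. The argument is that of Wang and Yang \cite{WY}, and we include it in the form we need.

\begin{lemma}\label{reduce}
Let $\delta>0$ and let $n$ be sufficiently large. Every $k$-graph $H$ on $n$ vertices has a spanning subgraph $H'$ with $e(H')\ge e(H)-\delta n^k$ and $\nu(H')\le\ell(H)/k+\delta n$.
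\end{lemma}

\pf Let $\varepsilon=\delta/5$ and $L=\lceil1/\varepsilon\rceil$. By the weak regularity lemma \cite{Ch}, there is a partition $V_0,V_1,\ldots,V_m$ of $V(H)$ with the following properties. The number $m\ge1/\varepsilon$ is bounded in terms of $\varepsilon$ and $k$; we have $|V_0|\le\varepsilon n$ and $|V_1|=\cdots=|V_m|=p$; and all but $\varepsilon{m\choose k}$ of the $k$-tuples of parts are $\varepsilon$-regular. Here $\varepsilon$-regular means that passing to subsets of size at least $\varepsilon p$ changes the density of crossing edges by at most $\varepsilon$.

Let $R$ be the $k$-graph on $\{1,\ldots,m\}$ whose edges are the $\varepsilon$-regular tuples of density at least $2\varepsilon$. Let $H'$ consist of the edges of $H$ that cross such a tuple. Then $e(H')\ge e(H)-5\varepsilon n^k$.

A maximum matching of $H'$ gives a fractional matching of $R$ of size $\nu(H')/p$. Let $w$ be a maximum fractional matching of $R$ that is a vertex of the fractional matching polytope, so that $w$ is positive on at most $m$ edges. For these edges $e$ and for $i\in e$, choose pairwise disjoint sets $W_{e,i}\subseteq V_i$ of size $\lfloor w(e)p\rfloor$.

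Fix $e$, and repeatedly remove from $\bigcup_{i\in e}W_{e,i}$ a tight path on $kL$ vertices made of crossing edges. Such a path has $L$ vertices in each $W_{e,i}$. While these sets have size $p'\ge\varepsilon p$, they span at least $\varepsilon p'^k$ crossing edges, so Lemma \ref{path} supplies another path. Over all $e$, the paths cover at least $k(\nu(H')-m-\varepsilon n)$ vertices, and each path has at least $1-\varepsilon$ edges per vertex. Thus $\ell(H)\ge k(\nu(H')-m-\varepsilon n)-\varepsilon n$, which gives the bound on $\nu(H')$. \qed

\medskip

We use the following stability theorem from \cite[Section 1.2]{CSW}.

\begin{theorem}[Chi, Sun, and Wang]\label{CSW}
Fix $k\ge3$, and let $s\to\infty$ with $n\ge k(s+1)$ and $n/s$ bounded. Let $H$ be a $k$-graph on $n$ vertices with $\nu(H)\le s$ and
\[
e(H)\ge\max\left\{{ks+k-1\choose k},M(n,s)\right\}-o(n^k).
\]
Then $H$ differs in $o(n^k)$ edges either from the family of $k$-sets meeting some $s$-set, or from the family of $k$-subsets of some $(ks+k-1)$-set.
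\end{theorem}

\begin{lemma}\label{stab}
Let $0<\varepsilon<\beta$ and let $n$ be sufficiently large. Let $0\le q\le n-k+1$, $t=\lfloor q/k\rfloor$ and $N=q+k-1$. If $H$ is a $k$-graph on $n$ vertices with $\ell(H)\le q$ and $e(H)=f_k(n,q)$, then one of the following holds.
\begin{itemize}
\item[$(a)$] $q/(kn)\le\beta+\varepsilon$, and some $t$-set meets at most $\varepsilon n^k$ missing $k$-sets.
\item[$(b)$] $q/(kn)\ge\beta-\varepsilon$, and some $N$-set contains at most $\varepsilon n^k$ missing $k$-sets.
\end{itemize}
\end{lemma}

\pf If $q\le\varepsilon n$, then any $t$-set meets at most $\varepsilon n^k$ sets of size $k$, so $(a)$ holds. Thus, if the lemma fails, there is a sequence of counterexamples with $n\to\infty$ and $q/(kn)\to x\in(0,1/k]$. Note that $e(H)\ge\max\{{N\choose k},M(n,t)\}$. If $x=1/k$, then only $o(n^k)$ sets are missing, and $(b)$ holds. So assume $x<1/k$.

By Lemma \ref{reduce}, we can delete $o(n^k)$ edges to obtain $H'$ with $\nu(H')\le s$, where $t\le s=t+o(n)$. Apply Theorem \ref{CSW} to $H'$, and pass to a subsequence on which the same alternative always occurs. In the first alternative, $M(n,t)\ge{N\choose k}-o(n^k)$. Then $x\le\beta$ by (\ref{diff}), and any $t$-subset of the $s$-set satisfies $(a)$. In the second alternative we get $x\ge\beta$ in the same way, and changing $o(n)$ vertices of the clique gives $(b)$. Both contradict the choice of the sequence. \qed

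\section{The first extremal case: $H$ is close to a cover}

In this section we show that the construction in Observation 2 is optimal in case $(a)$ of Lemma \ref{stab}.

\begin{lemma}\label{cover}
Let $0<1/n\ll\varepsilon\ll c<1$, and let $t=\lfloor q/k\rfloor$ satisfy $kt\le(1-c)n$. Let $H$ be a $k$-graph on $n$ vertices with $\ell(H)\le q$, in which some $t$-set $S$ meets at most $\varepsilon n^k$ missing $k$-sets. Then
\[
e(H)\le M(n,t)+f_k(n-t,q-kt),
\]
and equality is possible only if $H$ contains all $k$-sets that meet some $t$-set.
\end{lemma}

\pf Choose $\varepsilon\ll\gamma\ll\eta\ll c$. Let $D={n-1\choose k-1}$, and let $A$ be the set of vertices of degree at least $(1-\eta)D$. Each vertex of $S\setminus A$ lies in more than $\eta D$ missing sets. Hence $|S\setminus A|\le k\varepsilon n^k/(\eta D)\le\sqrt\varepsilon n$.

\medskip
\textbf{Claim 1.} Let $a_1,\ldots,a_p\in A$ be distinct, with $1\le p\le t+1$, and let $X$ be a set of at most $cn/2$ other vertices. Then $H-X$ contains a tight path with $kp$ edges.

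\medskip
Let $B,B'$ be sequences of $k-1$ vertices. Call $(B,B')$ \emph{bad} for $a\in A$ if $BaB'$ is not a tight path of $H$. There are $O(n^{2k-3})$ pairs for which $BaB'$ repeats a vertex. Each of the $k$ intervals of length $k$ in $BaB'$ is a missing set for at most $\eta n^{2k-2}$ pairs. So at most $2k\eta n^{2k-2}$ pairs are bad for $a$. Call $B$ \emph{typical} for $a$ if $(B,B')$ is bad for $a$ for at most $\sqrt\eta n^{k-1}$ sequences $B'$. All but at most $2k\sqrt\eta n^{k-1}$ sequences are typical for $a$.

We choose disjoint sequences $B_0,\ldots,B_p$ outside $X\cup\{a_1,\ldots,a_p\}$ one at a time. We require that $B_i$ is typical for $a_{i+1}$ when $i<p$, and that $(B_{i-1},B_i)$ is not bad for $a_i$ when $i>0$. At each step at least $cn/3$ vertices are unused, and the two requirements exclude at most $(2k+1)\sqrt\eta n^{k-1}$ sequences. So the choice is possible, and $B_0a_1B_1\cdots a_pB_p$ is a tight path with $kp$ edges. This proves Claim 1.

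\medskip
Since $k(t+1)>q$, Claim 1 gives $|A|\le t$. Let $u=t-|A|$, so that $0\le u\le\sqrt\varepsilon n$, and let $G=H-A$. We claim that
\begin{equation}\label{lG}
\ell(G)\le q-k|A|<k(u+1).
\end{equation}
Otherwise, by deleting edges from the ends of paths, we find a tight linear forest in $G$ with exactly $q-k|A|+1\le k(u+1)$ edges. It has at most $k^2(u+1)\le cn/2$ vertices. By Claim 1 it can be enlarged by $k|A|$ edges, contradicting $\ell(H)\le q$.

If $u=0$, then (\ref{lG}) gives $e(G)\le f_k(n-t,q-kt)$, and the lemma follows. So assume $u\ge1$. We show that $e(H)<M(n,t)$.

Let $Y$ be the set of vertices $v$ of $G$ with $d_G(v)\ge\gamma n^{k-1}$. Suppose that $Y$ contains $u+1$ vertices. Deleting $2k(u+1)$ vertices destroys at most $\gamma n^{k-1}/2$ edges of any link. Thus, by Lemma \ref{path} and Observation 1 with $p=1$, we can greedily place these $u+1$ vertices in disjoint tight paths of $G$ with $k$ edges each. This contradicts (\ref{lG}). Hence $|Y|\le u$, and we may choose a $u$-set $Y'$ with $Y\subseteq Y'\subseteq V(G)$.

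A maximal matching in $G-Y'$ is a tight linear forest, so it has fewer than $k(u+1)\le 2ku$ edges. Its vertices meet every edge of $G-Y'$, and none of them is in $Y$. Therefore $e(G-Y')\le2k^2u\gamma n^{k-1}$. Since $Y'\cap A=\emptyset$, at least $u\eta D/k$ missing sets meet $Y'$. As $|A\cup Y'|=t$ and $\gamma\ll\eta$, we obtain
\[
e(H)\le M(n,t)-u\eta D/k+2k^2u\gamma n^{k-1}<M(n,t).
\]
This completes the proof. \qed

\section{The second extremal case: $H$ is close to a clique}

We now turn to case $(b)$ of Lemma \ref{stab}. We need the following result from \cite{GPW}.

\begin{theorem}[Glebov, Person, and Weps]\label{ham}
For every $k$ there is $\eta_0>0$ such that, for sufficiently large $m$, every $k$-graph on $m$ vertices with all degrees at least $(1-\eta_0){m-1\choose k-1}$ has a tight Hamilton cycle.
\end{theorem}

\begin{lemma}\label{clique}
There are positive constants $\varepsilon,\sigma,C_0$, depending only on $k$, such that the following holds for sufficiently large $n$. Let $N=q+k-1$ satisfy $N\le n\le(1+0.51/k)N$. Let $H$ be a $k$-graph on $n$ vertices with $\ell(H)\le q$, in which some $N$-set $K$ contains at most $\varepsilon n^k$ missing $k$-sets. Then
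\[
e(H)\le{N\choose k}+C_0(n-N)n^{k-2}.
\]
Moreover, if $n-N\le\sigma n$, then $e(H)\le{N\choose k}+h_k(N,n-N)$.
\end{lemma}

\pf Choose $\gamma\ll\eta\ll\eta_0$, and set
\[
L=\lceil24k/\eta\rceil,\qquad L'=\lceil2L/\gamma\rceil,\qquad\gamma'=\gamma2^{-L'-1}.
\]
Then choose $\varepsilon\ll\sigma\ll\gamma'$. Let $D={N\choose k-1}$. Since $e^{0.51}<1.7$, we have ${n-1\choose k-1}\le1.7D$. In particular, $n^{k-1}=O(D)$.

Let $U$ be the set of vertices whose link contains at least $(1-\eta)D$ subsets of $K$, and let $O=V(H)\setminus U$. Each vertex of $K\setminus U$ lies in at least $\eta D/2$ missing subsets of $K$, so $|K\setminus U|\le\sqrt\varepsilon n$.

Suppose that $W\subseteq U$, $|W|\le N+1$ and $|K\setminus W|\le3\sigma n$. Then
\begin{equation}\label{mindeg}
d_{H[W]}(v)\ge(1-\eta)D-3\sigma n^{k-1}\ge(1-2\eta)D\qquad\mbox{for all } v\in W.
\end{equation}
By Theorem \ref{ham}, $H[W]$ has a spanning tight path. A tight path on $N+1$ vertices has $q+1$ edges, so it follows that $|U|\le N$. Write $|U|=N-u$. Then $u\le\sqrt\varepsilon n$ and $|U\setminus K|\le\sqrt\varepsilon n$. Consequently,
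\begin{equation}\label{outdeg}
\mbox{the link of each $v\in O$ contains at most $(1-\eta/2)D$ subsets of $U$,}
\end{equation}
and
\begin{equation}\label{loss}
{N\choose k}-{N-u\choose k}\ge u{N-u\choose k-1}\ge(1-\eta/8)uD.
\end{equation}

Define the \emph{gain} of a tight path $P$ to be $e(P)-|V(P)\cap U|=|V(P)\cap O|-k+1$.

\medskip
\textbf{Claim 1.} Vertex-disjoint tight paths with at most $\sigma n$ vertices in total have total gain at most $u$.

\medskip
Let $g$ be the total gain. By (\ref{mindeg}), the vertices of $U$ outside these paths can be covered by one further tight path. The resulting forest has $|U|-k+1+g=q-u+g$ edges. Since $\ell(H)\le q$, Claim 1 follows.

\medskip
\textbf{Claim 2.} Let $G$ be a subgraph of $H$ with maximum degree at most $\Delta$, all of whose edges meet $O$. Then $e(G)\le k^2u\Delta+k^2|\partial G|$.

\medskip
Take a maximal family of disjoint tight paths on $k^2$ vertices in $G$. Each has positive gain, and $k^2(u+1)\le\sigma n$. So by Claim 1 there are at most $u$ of them, and they meet at most $k^2u\Delta$ edges of $G$. By Lemma \ref{path}, at most $k^2|\partial G|$ edges avoid them. This proves Claim 2.

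\medskip
We distinguish two cases.

\medskip
\textbf{Case 1.} $n-N>\sigma n$.

\medskip
Let $H_1$ consist of the edges of $H$ that meet $O$. For a vertex $v$ and $0\le j\le k-1$, let $G_j(v)$ consist of the sets in $N_{H_1}(v)$ with exactly $j$ vertices in $O$. Call $v$ \emph{big} if $d_{H_1}(v)\ge k\gamma n^{k-1}$. For a big vertex $v$, let $j(v)$ be the largest $j$ with $e(G_j(v))\ge\gamma n^{k-1}$. Note that $j(v)\ge1$ when $v\in U$. Put $\omega(v)=2$ if $v\in O$ and $j(v)\ge1$, and $\omega(v)=1$ otherwise. Then
\begin{equation}\label{weight}
d_{H_1}(v)\le(1-\eta/3)\omega(v)D\qquad\mbox{for every big vertex } v.
\end{equation}
To see this, there are three possibilities.
\begin{itemize}
\item If $v\in U$, then $d_{H_1}(v)\le{n-1\choose k-1}-{|U|-1\choose k-1}\le0.75D$.
\item If $v\in O$ and $j(v)=0$, then $d_{H_1}(v)\le(1-\eta/2)D+k\gamma n^{k-1}$ by (\ref{outdeg}).
\item If $\omega(v)=2$, then $d_{H_1}(v)\le1.7D$.
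\end{itemize}

Sort the big vertices into at most $2k$ classes, according to the value of $j(v)$ and to whether $v\in U$. Consider any $L'$ vertices of one class, with common value $j$. The number of $(k-1)$-sets that lie in $G_j(v)$ for at least $L$ of these vertices is at least
\[
\frac{\gamma L'n^{k-1}-Ln^{k-1}}{L'}\ge\frac\gamma2n^{k-1}.
\]
Hence some $L$ of the vertices form a set $Q$ such that $G_Q:=\bigcap_{v\in Q}G_j(v)$ has at least $\gamma'n^{k-1}$ edges. We call such a set $Q$ a \emph{group}. Repeating this, we partition all but at most $2kL'$ big vertices into groups.

After any $\sigma n$ vertices are deleted, $G_Q$ still has at least $\gamma'n^{k-1}/2$ edges. By Lemma \ref{path}, it then contains a tight path on $(k-1)(L+1)$ vertices, exactly $j(L+1)$ of which lie in $O$. Inserting the vertices of $Q$ as in Observation 1 gives a tight path of $H$ with at most $2kL$ vertices. At least $\omega(Q):=\sum_{v\in Q}\omega(v)$ of them lie in $O$. Since $\omega(Q)\ge L$, the gain of this path is at least
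\[
\omega(Q)-k\ge(1-\eta/24)\omega(Q)\ge1.
\]
As $2kL(u+1)\le\sigma n$, we can greedily build disjoint paths of this kind for any $u+1$ or fewer groups. Claim 1 therefore shows that there are at most $u$ groups, and that
\[
(1-\eta/24)\sum_Q\omega(Q)\le u.
\]

By (\ref{weight}), at most $(1-\eta/4)uD+2kL'n^{k-1}$ edges of $H_1$ contain a big vertex. By Claim 2 with $\Delta=k\gamma n^{k-1}$, there are at most $k^3\gamma un^{k-1}+k^2n^{k-1}$ other edges in $H_1$. Thus
\[
e(H_1)\le(1-\eta/8)uD+(2kL'+k^2)n^{k-1}.
\]
Together with (\ref{loss}), this gives $e(H)\le{N\choose k}+(2kL'+k^2)n^{k-1}$. So the lemma holds in this case with $C_0=(2kL'+k^2)/\sigma$.

\medskip
\textbf{Case 2.} $n-N\le\sigma n$.

\medskip
Now $|O|\le2\sigma n$. In view of Lemma \ref{constr}, it suffices to prove $e(H)\le{N\choose k}+h_k(N,n-N)$.

Let $\overline m$ be the number of missing $k$-subsets of $U$. Call a set $Z\subseteq U$ with $1\le|Z|\le k-1$ \emph{poor} if it lies in more than $\eta n^{k-|Z|}$ of them. Call a $(k-1)$-subset of $U$ \emph{good} if it has no poor subset. There are at most ${k\choose i}\overline m/(\eta n^{k-i})$ poor $i$-sets, so at most $2^k\overline m/(\eta n)$ of the $(k-1)$-subsets of $U$ are not good. These sets lie in at most $2^k|O|\overline m/(\eta n)\le\overline m$ edges that meet $O$.

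Let $H_2$ consist of the edges of $H$ formed by a good set and a vertex of $O$. Let $H_3$ consist of the edges with at least two vertices in $O$. We have shown that
\begin{equation}\label{split}
e(H)\le{N-u\choose k}+e(H_2)+e(H_3).
\end{equation}

\textbf{Claim 3.} At most $u$ vertices $v\in O$ have $d_{H_2}(v)>2k(u+1)n^{k-2}$. If $u=0$, then $H_2$ has no edges.

\medskip
Suppose that $v_1,\ldots,v_{u+1}$ are such vertices. Deleting $2ku$ vertices from $N_{H_2}(v_i)$ leaves more than $2kn^{k-2}$ edges. By Lemma \ref{path} and Observation 1, there are disjoint tight paths $P_i=B_iv_iB_i'$ in which $B_i$ and $B_i'$ are orderings of good sets. Let $U^*=U\setminus\bigcup_iV(P_i)$.

Define $H^*$ by adding new vertices $z_1,\ldots,z_{u+1}$ to $H[U^*]$. For a $(k-1)$-set $S\subseteq U^*$, let $S\cup\{z_i\}$ be an edge if the following holds: every $k$-set $Y\cup Z$ with $Y\subseteq S$, and with $Z$ a nonempty subset of $B_i$ or of $B_i'$, is an edge of $H$. There are at most $2^k$ such sets $Z$. None of them is poor, so each excludes at most $\eta n^{k-1}$ sets $S$. Hence
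\[
d_{H^*}(z_i)\ge{|U^*|\choose k-1}-2^k\eta n^{k-1}\ge(1-\eta_0)D.
\]
The degrees of the other vertices are bounded below by (\ref{mindeg}), and $H^*$ has at most $N$ vertices. So $H^*$ has a tight Hamilton cycle by Theorem \ref{ham}.

No edge of $H^*$ contains two of the new vertices. Thus each $z_i$ is preceded and followed on the cycle by $k-1$ vertices of $U^*$. Replace each $z_i$ by the sequence $P_i$. Any $k$ consecutive vertices now lie in one $P_i$, or are consecutive vertices of the old cycle lying in $U^*$, or form a set $Y\cup Z$ as above. So we have a tight cycle of $H$ on $|U|+u+1=N+1$ vertices, contradicting $\ell(H)\le q$.

For the second assertion, let $u=0$ and suppose that $B\cup\{v\}$ is an edge with $B$ good and $v\in O$. Put $U^*=U\setminus B$, and define $H^*$ as before, with one new vertex $z_1$ and with $B_1=B_1'=B$. Again $H^*$ has a tight Hamilton cycle. Write $v$, then the vertices of $B$, and then the vertices of $U^*$ in the order in which they follow $z_1$. This is a tight path of $H$ on $N+1$ vertices, a contradiction. Claim 3 is proved.

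\medskip
Suppose $u=0$. If a tight path of $H_3$ has $k$ or more vertices in $O$, then either the path itself or its first $k^2$ vertices form a path with positive gain and at most $k^2$ vertices. Claim 1 forbids this. So $e(H_3)\le h_k(N,n-N)$, and we are done by (\ref{split}) and Claim 3.

Suppose $u\ge1$. By Claim 3 and (\ref{outdeg}),
\[
e(H_2)\le(1-\eta/2)uD+2k(u+1)|O|n^{k-2}.
\]
Both the maximum degree of $H_3$ and $|\partial H_3|$ are at most $|O|n^{k-2}$. So Claim 2 gives $e(H_3)\le k^2(u+1)|O|n^{k-2}$. Since $(u+1)|O|\le4\sigma un$ and $\sigma\ll\eta$, we obtain $e(H_2)+e(H_3)\le(1-\eta/8)uD$. Now (\ref{loss}) and (\ref{split}) give $e(H)\le{N\choose k}$. This completes the proof. \qed

\section{Completing the proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $c=(1-k\beta)/2$. Choose $\varepsilon<\beta/2$ small enough for Lemma \ref{cover} with this $c$ and for Lemma \ref{clique}. By (\ref{beta}), we may also assume that
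\[
k(\beta+\varepsilon)\le1-c\qquad\mbox{and}\qquad\frac1{k(\beta-\varepsilon)}\le1+\frac{0.51}k.
\]
Let $H$ be a $k$-graph on $n$ vertices with $\ell(H)\le q$ and $e(H)=f_k(n,q)$. Put $x=q/(kn)$ and apply Lemma \ref{stab}. In case $(a)$ the hypotheses of Lemma \ref{cover} hold, and in case $(b)$ those of Lemma \ref{clique} hold.

Suppose first that $q\le k\beta n-C_1$. In case $(b)$ we would have $\beta/2\le x\le\beta-C_1/(kn)$. If $C_1$ is large enough, then (\ref{diff}) and Lemma \ref{clique} give
\[
e(H)\le{N\choose k}+C_0n^{k-1}<M(n,t),
\]
contrary to Observation 2. So case $(a)$ holds, and $(i)$ follows from Lemma \ref{cover} and Observation 2.

Now suppose that $q>k\beta n-C_1$. By (\ref{beta}) we have $k(n-N)\le2q$, so Lemma \ref{constr} gives the lower bounds in $(ii)$ and $(iii)$. In case $(b)$, the upper bound in $(ii)$ is Lemma \ref{clique}. In case $(a)$, we have $n-N\ge cn/2$ and $\varphi(x)\le O(1/n)$. Also $f_k(n-t,q-kt)\le kn^{k-1}$ by Lemma \ref{path}. Thus Lemma \ref{cover} and (\ref{diff}) give
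\[
e(H)\le{N\choose k}+O(n^{k-1})={N\choose k}+O\big((n-N)n^{k-2}\big).
\]
This proves $(ii)$ for large $C_2$. Finally, if $C_2>\max\{2/c,1/\sigma\}$ and $n-N\le n/C_2$, then case $(a)$ cannot occur, and $(iii)$ follows from the last assertion of Lemma \ref{clique}. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{cor}.}
Let $q=kt$, and let $C\ge C_1$ be large. If $t\le\beta n-C$, then $f_k(n,q)=M(n,t)$ by $(i)$. Both terms in Conjecture \ref{conj} are lower bounds for $f_k(n,q)$, so the conjecture holds. If $n\le kt+k$, then $n-N\le1$. Here $(iii)$ gives $f_k(n,q)={N\choose k}$, and the conjecture holds again. If $t\ge\beta n+C$, then ${N\choose k}\ge M(n,t)$ by (\ref{diff}). If in addition $n\ge kt+k+1=N+2$, then $f_k(n,q)>{N\choose k}$ by $(ii)$, so the conjecture fails. \qed

\medskip

We end with an application to the deficiency problems introduced by Nenadov, Sudakov, and Wagner \cite{NSW}. For a $k$-graph $H$, let $H*K_s$ be obtained by adding $s$ new vertices and all $k$-sets that contain a new vertex.

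\begin{corollary}
Let $s\ge1$ and $n>(k-1)s$. The largest number of edges of a $k$-graph $H$ on $n$ vertices for which $H*K_s$ has no tight Hamilton cycle is $f_k(n,n-(k-1)s-1)$. Thus Theorem \ref{main} applies to this number when $n$ is large.
\end{corollary}

\pf A tight Hamilton cycle of $H*K_s$ has $n+s$ edges, at most $ks$ of which contain a new vertex. The others form a tight linear forest in $H$, so $\ell(H)\ge n-(k-1)s$.

Conversely, take a tight linear forest in $H$ with at least $n-(k-1)s$ edges. Suppose that it has $p$ paths and misses $i$ vertices. It has $n-i-(k-1)p$ edges, so $p+\lceil i/(k-1)\rceil\le s$. Split the missed vertices into $\lceil i/(k-1)\rceil$ blocks of size at most $k-1$. Arrange the paths and the blocks cyclically, and place all new vertices between them, with at least one in each gap. This is a tight Hamilton cycle of $H*K_s$. \qed

\begin{thebibliography}{99}

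\bibitem{CLZ} M. Cao, H. Liu, and H. Zhang, A near-optimal linear range for the Erd\H{o}s matching conjecture, arXiv:2608.19118.

\bibitem{CSW} C. Chi, S. Sun, and Y. Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

\bibitem{Ch} F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms}, \textbf{2} (1991), 241--252.

\bibitem{Er} P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, \textbf{8} (1965), 93--95.

\bibitem{Fr13} P. Frankl, Improved bounds for Erd\H{o}s' matching conjecture, \emph{J. Combin. Theory Ser. A}, \textbf{120} (2013), 1068--1072.

\bibitem{Fr17} P. Frankl, On the maximum number of edges in a hypergraph with given matching number, \emph{Discrete Appl. Math.}, \textbf{216} (2017), 562--581.

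\bibitem{GPW} R. Glebov, Y. Person, and W. Weps, On extremal hypergraphs for Hamiltonian cycles, \emph{European J. Combin.}, \textbf{33} (2012), 544--555.

\bibitem{GKL} E. Gy\H{o}ri, G. Y. Katona, and N. Lemons, Hypergraph extensions of the Erd\H{o}s--Gallai theorem, \emph{European J. Combin.}, \textbf{58} (2016), 238--246.

\bibitem{Ling} Z. Ling, On the Erd\H{o}s matching conjecture and its rainbow version, arXiv:2612.27190.

\bibitem{LM} T. {\L}uczak and K. Mieczkowska, On Erd\H{o}s' extremal problem on matchings in hypergraphs, \emph{J. Combin. Theory Ser. A}, \textbf{124} (2014), 178--194.

\bibitem{NSW} R. Nenadov, B. Sudakov, and A. Z. Wagner, Completion and deficiency problems, \emph{J. Combin. Theory Ser. B}, \textbf{145} (2020), 214--240.

\bibitem{NW} B. Ning and J. Wang, The formula for Tur\'an number of spanning linear forests, arXiv:1812.01047.

\bibitem{WY} J. Wang and W. Yang, The Tur\'an problem for a family of tight linear forests, arXiv:1812.01940.

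\end{thebibliography}
\end{document}
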